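# Steady states of matter heated by radiation: general opacities and multilevel gases out of LTE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of stationary states for a convex body heated by incoming radiation, with no smallness assumption. In local thermodynamic equilibrium (LTE) the opacity may depend jointly on position, frequency and temperature. It need only satisfy a nondegeneracy condition, which holds for analytic opacities, for generic opacities, and for the product opacities treated previously. Out of LTE we solve the full nonlinear system of transfer, statistical equilibrium, energy balance and pressure balance, for any finite number of levels and any total mass. Population inversion is allowed. We also solve the nonlinear stationary problems of Jang and Velázquez. Finally, we show that the incoming radiation does not determine the temperature, even for a smooth monotone grey opacity.

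## 1. Introduction and results

Does a body exposed to given radiation have a steady temperature distribution, and is that distribution unique? Jang and Velázquez [JV1] studied this question for gases both in and out of LTE.

Throughout, $\Omega\subset\mathbb R^3$ is bounded, open and convex, with diameter $D$. Brackets $\langle\cdot\rangle$ denote the average over directions $n\in\mathbb S^2$, and $s=s(x,n)=\sup\{t>0:x-tn\in\Omega\}$. The equation $n\cdot\nabla I=F$ with incoming data $g$ means
$$I(x,n)=g(x-sn,n)+\int_0^{s}F(x-tn,n)\,dt\quad\text{a.e.}\tag{1}$$
We write $J=\langle I\rangle$. The Planck function is $B_\nu(T)=\nu^3/(e^{\nu/T}-1)$, with $B_\nu(0)=0$. All given functions are Borel measurable.

The LTE problem is
$$\begin{aligned}
&n\cdot\nabla I_\nu=\kappa_\nu(x,T)\,(B_\nu(T)-I_\nu)+\sigma_\nu(x,T)\,(K_\nu I_\nu-I_\nu),\\
&\int_0^\infty\kappa_\nu(x,T)\,(J_\nu-B_\nu(T))\,d\nu=0 .
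\end{aligned}\tag{2}$$
The coefficients $\kappa,\sigma\ge0$ are continuous in $T$. The operator $K_\nu$ is an integral operator on $\mathbb S^2$ with nonnegative kernel and $K_\nu1=K_\nu^*1=1$.

### 1.1. Previous results

In [JV1] the stationary LTE problem is solved after linearization, and in a scaling limit with constant absorption. Existence for temperature-independent coefficients, with uniqueness in special cases, is proved in [JV2]; see also [GPi].

For temperature-dependent opacities, Bardos, Golse, Perthame and Sentis [BGPS] treated the grey (frequency-independent) case by velocity averaging. The accretive theory of the evolution problem [Me, GPe] allows frequency dependence but assumes monotonicity in $T$. Golse [Go] studied product opacities in a half-space.

The strongest result I know for (2) is due to Demattè, Jang and Velázquez [DJV]. They prove existence when both coefficients are bounded, positive and of the product form $Q(\nu)\alpha(T)$. In that case $\alpha(T)$ cancels from the energy balance, so $T$ is a continuous function of $J$ and inherits its compactness. For general opacities there is no such function.

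Out of LTE, Nouri [No] constructed steady states of a two-level kinetic model in a slab, and [JV1, §6] considers a linearized three-level problem. For general multilevel atoms, the rate equations are known to be solvable in a *given* radiation field; see [LJRF, §2.4], which raises the corresponding questions for the coupled problem. I know of no previous large-data existence theorem for the multilevel problem with unknown temperature and density.

### 1.2. LTE with general opacities

For a spectrum $j=(j_\nu)$ define the heating function
$$h_{x,j}(t)=\int_0^\infty\kappa_\nu(x,t)\,(j_\nu-B_\nu(t))\,d\nu .$$
Call a function of $t$ *nondegenerate* if it does not vanish identically on any interval of positive length.

**Theorem A.** Problem (2) has a solution with bounded temperature in each of the following cases.

**(a)** For some $0\le T_-<T_+$:

- $B_\nu(T_-)\le g_\nu\le B_\nu(T_+)$.
- On $\Omega\times[T_-,T_+]$, each $\sigma_\nu$ is bounded and $\kappa_\nu\le\bar\kappa_\nu<\infty$, where $\int\bar\kappa_\nu B_\nu(T_+)\,d\nu<\infty$.
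- **(ND)** $h_{x,j}$ is nondegenerate on $[T_-,T_+]$ for all $x$ and all $0\le j\le B(T_+)$.

In this case $T_-\le T\le T_+$.

**(b)** The coefficients $\kappa,\sigma$ and the kernels of $K_\nu$ are uniformly bounded, and:

- $0\le g_\nu(x,n)\le\bar g_\nu(n)$, where $\int\langle\bar g_\nu\rangle\,d\nu<\infty$.
- $\sup_\nu\kappa_\nu(x,t)\le\varepsilon(t)\int\kappa_\nu(x,t)B_\nu(t)\,d\nu$ for large $t$, where $\varepsilon(t)\to0$ as $t\to\infty$.
- $h_{x,j}$ is nondegenerate on $[0,\infty)$ for all $x$ and all integrable $j\ge0$.

For a positive product opacity, $h_{x,j}$ is a positive function times a strictly decreasing one. Part (b) therefore contains Theorems 1.1 and 1.3 of [DJV], its two existence theorems. The class covered by (ND) is much larger.

**Proposition 1.** Condition (ND) holds in the following cases.

1. *Analytic opacities.* For each $x$, the functions $\kappa_\nu(x,\cdot)$ are positive on $(0,\infty)$. Each $t_0>0$ has a complex neighbourhood to which they all extend holomorphically, with a bound $C(\nu^{-2}+\nu^r)$ for some $C,r\ge0$.
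2. *Piecewise analytic opacities.* The interval $[T_-,T_+]$ is a finite union of intervals, on each of which $\kappa$ agrees with an opacity as in case 1.
3. *Generic opacities.* Fix an integer $k\ge0$, and let $\mathcal B$ be the bounded Borel functions of $\nu$ with the supremum norm. Then (ND) holds on a dense $G_\delta$ subset of the nonnegative cone of $C^k([T_-,T_+];\mathcal B)$.

For example, with $T_->0$, Theorem A covers the Kramers opacity $T^{-1/2}\nu^{-3}(1-e^{-\nu/T})$. It also covers positive multigroup opacity tables interpolated by power laws.

### 1.3. Multilevel gases out of LTE

Consider a gas with levels $E_1<\dots<E_N$ and statistical weights $q_i\ge1$. Put $E_{ij}=E_j-E_i$ for $i<j$. Level $i$ has density $\rho q_if_i$, where $f_i\ge0$ and $\sum q_if_i=1$.

In this subsection $d\nu$ is Lebesgue measure plus finitely many point masses, so that infinitely sharp lines are allowed. The net downward radiative and collisional rates are
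$$R_{ij}=\frac1{E_{ij}}\int\phi_{ij}(\nu,T)\big[f_j(E_{ij}^3+J_\nu)-f_iJ_\nu\big]d\nu,\qquad
C_{ij}=\rho\,c_{ij}(T)\big(f_j-e^{-E_{ij}/T}f_i\big).$$
The line profile $\phi_{ij}$ includes the Einstein coefficient. The standard equations with complete redistribution [HM], for an ideal gas at rest in a container, are
$$n\cdot\nabla I_\nu=\rho\kappa_\nu(T)(B_\nu(T)-I_\nu)+\rho\sum_{i<j}\phi_{ij}(\nu,T)\big[f_j(E_{ij}^3+I_\nu)-f_iI_\nu\big],\tag{3}$$
$$\sum_{j>l}(R_{lj}+C_{lj})=\sum_{i<l}(R_{il}+C_{il})\qquad(1\le l\le N),\tag{4}$$
$$\int\kappa_\nu(T)(J_\nu-B_\nu(T))\,d\nu-\sum_{i<j}E_{ij}R_{ij}=0,\tag{5}$$
$$\rho T=p,\qquad\int_\Omega\rho\,dx=m.\tag{6}$$
The pressure $p$ is an unknown constant. We assume the following, for some constants $M,r>0$.

- **(H1)** The functions $\kappa_\nu(T)$, $\phi_{ij}(\nu,T)$, $c_{ij}(T)$ are nonnegative. Each $t_0>0$ has a complex neighbourhood to which they extend holomorphically in $T$, with a bound independent of $\nu$.
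- **(H2)** There is a compact interval $L\subset(0,\infty)$, containing the point masses, such that $\phi_{ij}=0$ for $\nu\notin L$. The $\phi_{ij}$ are bounded for $T\ge1$, and $c_{ij}(T)\le M(T^2+T^{-r})$.
- **(H3)** Every excited level can decay: for each $j\ge2$ there is $i<j$ with $c_{ij}(T)+\int\phi_{ij}(\nu,T)\,d\nu>0$ for all $T$.
- **(H4)** There is a continuum, however weak: $0\le\underline\kappa_\nu\le\kappa_\nu(T)\le M$, where $\int\underline\kappa_\nu\nu^2\,d\nu=\infty$.

**Theorem B.** Assume (H1)–(H4), and let $0<T_0\le T_1$. Suppose that $0\le g_\nu\le B_\nu(T_1)$ for all $\nu$, and that $g_\nu\ge B_\nu(T_0)$ for $\nu\notin L$. Then for every $m>0$ the system (3)–(6) has a solution. Its temperature and density are bounded above and below by positive constants, and $\int\|I_\nu\|_\infty\,d\nu<\infty$.

The continuum cannot be omitted. There are a three-level gas with $\kappa=0$ satisfying (H1)–(H3), and admissible data, for which no such solution exists for any $\Omega$ or $m$.

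The theorem allows arbitrary optical depth, overlapping lines and masers. There is in general no maximum principle for $T$.

### 1.4. The Jang–Velázquez gas

The gas of [JV1] has no continuum, and its inelastic collisions $A_i+A_i\rightleftarrows A_i+A_{i+1}$ depend on the state of the collision partner. We allow any number of levels and any gaps $\epsilon_i=E_{i+1}-E_i>0$.

For $\nu\in\{\epsilon_1,\dots,\epsilon_{N-1}\}$ let $G_\nu$ be the photon occupation number, and put $j_i=\langle G_{\epsilon_i}\rangle$. Define
$$Q_i=4\pi\gamma_i\big[\rho_{i+1}(1+j_i)-\rho_ij_i\big],\qquad H_i=P_i(T)\,\rho_i\big(\rho_{i+1}-e^{-\epsilon_i/T}\rho_i\big).$$
Here $\gamma_i>0$, and $P_i$ is positive and real analytic on $(0,\infty)$. The hard-sphere rate of [JV1] has this property, being a Gaussian integral of the collision kernel. With collision strength $\lambda>0$, the stationary system is
$$\begin{gathered}
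n\cdot\nabla G_\nu=\nu\sum_{i:\,\epsilon_i=\nu}\gamma_i\big[\rho_{i+1}(1+G_\nu)-\rho_iG_\nu\big],\\
\lambda H_i+Q_i=0,\qquad\sum_i\epsilon_iQ_i=0,\qquad T\sum_i\rho_i=p,\qquad\int_\Omega\sum_i\rho_i\,dx=m.
\end{gathered}\tag{7}$$
Up to the unit of temperature, the case $N=2$ is the problem of [JV1, §3.1]. The case $N=3$, $\epsilon_1=\epsilon_2$ is the problem of [JV1, §6.3].

Solutions are understood to have positive bounded $\rho_i$ and $T$. LTE means $\rho_{i+1}/\rho_i=e^{-\epsilon_i/T}$ for all $i$. Put $b_\nu(T)=(e^{\nu/T}-1)^{-1}$.

**Theorem C.** Suppose $b_\nu(T_-)\le g_\nu\le b_\nu(T_+)$, where $0<T_-<T_+$.

1. For all $m,\lambda>0$, system (7) has a solution with $T_-\le T\le T_+$. It satisfies $|\rho_{i+1}/\rho_i-e^{-\epsilon_i/T}|\le C/\lambda$, with $C$ independent of $\lambda$.
2. If all gaps are equal, every solution is in LTE.
3. If $g_\nu=b_\nu(\theta_\nu)$ with constants $\theta_\nu$ that are not all equal, every solution is out of LTE on a set of positive measure.

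Parts 1 and 3 give the non-LTE steady states sought in [JV1]. Part 2 shows that the equal-gap model proposed there has none. The linearized computation in [JV1, §6.4], which suggests otherwise, imposes only the sum of the two rate equations.

### 1.5. Non-uniqueness

**Theorem D.** Consider (2) with $\sigma=0$.

1. Let $\Omega=\{x_1^2+x_2^2+(90x_3)^2<1\}$. There are data $g_\nu=B_\nu(\theta(n))$, with $\theta$ smooth and positive, having the following property. For every $k$, some smooth nondecreasing grey opacity $\kappa(T)$, bounded above and below by positive constants, admits at least $k$ solutions. The same holds with "nonincreasing" and another $\theta$.
2. For every $\Omega$ there are a positive opacity $\kappa_\nu(T)$, polynomial in $T$, and data independent of $(x,n)$ with the following property. For every measurable $W\subset\Omega$ there is a solution with $1\le T\le2$ on $W$ and $3\le T\le4$ on $\Omega\setminus W$.

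Part 1 lies within the class of [DJV]. Part 2 shows that for general opacities the set of steady temperatures need not be relatively compact in $L^1$. Thus the compactness of the temperature, on which the earlier proofs rest, is false in general.

### 1.6. Method and scope

We use compactness only for the radiation field. The temperatures at which the heating changes from positive to negative form a set that is lower semicontinuous in $J$. This set need not have a continuous selection pointwise, but it has one as a map between $L^1$ spaces. The use of lower semicontinuous sets of roots to solve implicit equations goes back to Ricceri [Ri]. The use of velocity averaging in radiative transfer goes back to [BGPS].

Theorem B also needs a substitute for the maximum principle. If $\theta$ is the minimum temperature, the mass constraint limits shielding to a factor $\exp(-C\theta^{-2/3})$. Line cooling is of the smaller order $\exp(-c/\theta)$, so $\theta$ cannot be small.

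I do not know whether (ND) can be removed altogether. The model (3)–(6) does not include ionization or gravity.

## 2. Results used without proof

Besides Schauder's theorem, we use four standard facts.

**Velocity averaging** [GLPS]. If $u_k$ and $n\cdot\nabla u_k$ are bounded in $L^2(\Omega\times\mathbb S^2)$ and $\psi\in L^\infty(\mathbb S^2)$, then $\langle\psi u_k\rangle$ is relatively compact in $L^2_{\rm loc}(\Omega)$.

**Young measures** [Ba]. Let $Z\subset\mathbb R^d$ be compact and let $z_k:\Omega\to Z$ be measurable. There is one subsequence along which $a(x,z_k(x))$ converges weak-$*$ in $L^\infty(\Omega)$ for every bounded $a$ that is measurable in $x$ and continuous in $z$.

**Measurable selection** [CV, Ch. III]. Let $\Gamma(x)\subset\mathbb R$ be nonempty and closed. Suppose that $\{x:\Gamma(x)\cap U\ne\emptyset\}$ is measurable for every open $U$. Then there are countably many measurable selections of $\Gamma$ whose values are dense in each $\Gamma(x)$.

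**Continuous selection** (Bressan–Colombo [BC], extending Fryszkowski [Fr]). A set $S\subset L^1(\Omega)$ is *decomposable* if $1_Wu+1_{\Omega\setminus W}v\in S$ for all $u,v\in S$ and all measurable $W$. A lower semicontinuous map from a separable metric space to the nonempty closed decomposable subsets of $L^1(\Omega)$ has a continuous selection. Lower semicontinuity of $w\mapsto S(w)$ means that $\operatorname{dist}(u,S(w_k))\to0$ whenever $w_k\to w$ and $u\in S(w)$.

## 3. Linear transport

Fix a frequency and consider
$$n\cdot\nabla I=\eta-\chi I+\sigma(KI-I)\tag{8}$$
with incoming data $g$. Assume that $\eta,\chi,\sigma\in L^\infty(\Omega)$, that $\sigma\ge0$ and $|\chi|+\sigma\le M$, and that either $\chi\ge0$ or $\sigma\equiv0$. Put
$$\tau_t=\int_0^t(\chi+\sigma)(x-t'n)\,dt',\qquad\tau=\tau_s.$$
Below, $g$ is always evaluated at $(x-sn,n)$.

**Lemma 2.** Suppose first that $g$ is bounded.

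**(a)** There is a unique bounded solution, and $\|I\|_\infty\le e^{MD}(\|g\|_\infty+D\|\eta\|_\infty)$.

**(b)** If $b$ is a constant with $g\ge b$ and $\eta\ge\chi b$, then $I-b\ge(g-b)e^{-\tau}$. The same holds with all three inequalities reversed.

**(c)** Let $(\eta_k,\chi_k,\sigma_k)\to(\eta,\chi,\sigma)$ weak-$*$ in $L^\infty$, with the same $M$, $K$, $g$ and the same sign alternative. Then $J_k\to J$ in $L^1(\Omega)$.

**(d)** If $\chi\ge0$ and $K$ has a bounded kernel, one may also allow $|g|\le\bar g(n)$ with $\bar g\in L^1(\mathbb S^2)$. The contribution of $g$ to $J$ is at most $C\langle\bar g\rangle$ in absolute value, where $C$ depends only on $M$, $D$ and the kernel bound. Part (c) remains true.

*Proof.* Along chords, (8) is equivalent to
$$I=ge^{-\tau}+\int_0^se^{-\tau_t}(\eta+\sigma KI)(x-tn,n)\,dt.$$
If $\sigma=0$, this is an explicit formula. If $\chi\ge0$, the operator acting on $I$ on the right is positive, with $L^\infty$ norm at most $1-e^{-MD}$. The Neumann series then proves (a), even when $\eta$ depends on $n$.

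The function $I-b$ solves (8) with data $g-b$ and source $\eta-\chi b$. Positivity of the series gives (b).

For (c), both $I_k$ and $n\cdot\nabla I_k$ are bounded. Take a subsequence with $I_k\to\tilde I$ weak-$*$. By velocity averaging, $\langle\psi I_k\rangle\to\langle\psi\tilde I\rangle$ in $L^1(\Omega)$ for every bounded $\psi$. This applies also to $\langle\psi KI_k\rangle=\langle(K^*\psi)I_k\rangle$. Testing against products $\varphi(x)\psi(n)$ gives
$$\chi_kI_k\rightharpoonup\chi\tilde I,\qquad\sigma_k(KI_k-I_k)\rightharpoonup\sigma(K\tilde I-\tilde I)\qquad\text{in }L^2.$$
The integral operator in (1) is bounded on $L^2$, so we may pass to the limit in (1). Uniqueness gives $\tilde I=I$, and (c) follows for the whole sequence.

For (d), write $I=ge^{-\tau}+I'$. Then $I'$ solves (8) with zero data and the bounded source $\eta+\sigma K(ge^{-\tau})$. Part (a) gives existence and the stated bound. By that bound, truncating $g$ at a large height changes all $J_k$ by a uniformly small amount. Hence (c) persists. ∎

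Now let $\eta_\nu,\chi_\nu,\sigma_\nu$ be Borel functions of $(\nu,x,z)$, continuous in a state variable $z$ that ranges over a compact set $Z\subset\mathbb R^d$. Assume that for each $\nu$ they are bounded and that Lemma 2 applies, with one sign alternative for all states. For measurable $z:\Omega\to Z$, let $J[z]$ be the resulting mean intensity. It is jointly measurable in $(x,\nu)$ by the Neumann series.

**Lemma 3.** Suppose $0\le J_\nu[z]\le\bar J_\nu$ for all $z$, where $\bar J\in L^1(d\nu)$. Then $z\mapsto J[z]$ is continuous from $L^1(\Omega;Z)$ to $L^1(dx\,d\nu)$, and its range is relatively compact.

*Proof.* Given a sequence $z_k$, take the subsequence supplied by the Young measure theorem. Along it the coefficients converge weak-$*$ for every $\nu$ simultaneously. By Lemma 2, $J_\nu[z_k]$ converges in $L^1(\Omega)$ for each $\nu$. By dominated convergence, $J[z_k]$ is Cauchy in $L^1(dx\,d\nu)$. This proves compactness.

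If $z_k\to z$ in $L^1$, the limiting coefficients are those of $z$. Every such limit therefore equals $J[z]$, which proves continuity. ∎

## 4. A fixed-point principle

Let $\mathcal T=L^1(\Omega;[T_-,T_+])$, and let $\mathcal C$ be a nonempty closed convex subset of a separable Banach space. For $w\in\mathcal C$, let $\Phi_w(x,t)$ be measurable in $x$ and continuous in $t\in[T_-,T_+]$.

**Proposition 4.** Assume the following.

- **(F1)** For each $w$ and a.e. $x$, the function $\Phi_w(x,\cdot)$ is nondegenerate.
- **(F2)** Every sequence $w_k\to w$ has a subsequence along which, for a.e. $x$, $\Phi_{w_k}(x,t)\to\Phi_w(x,t)$ for all $t$.
- **(F3)** The map $\mathcal R:\mathcal T\times\mathcal C\to\mathcal C$ is continuous and has relatively compact range.

Then there is $(T,w)\in\mathcal T\times\mathcal C$ with $w=\mathcal R(T,w)$ and, almost everywhere,
$$\Phi_w(x,T(x))\ge0\ \text{ if }T(x)>T_-,\qquad\Phi_w(x,T(x))\le0\ \text{ if }T(x)<T_+.\tag{9}$$

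*Proof.* **Step 1: downcrossings.** Let $h$ be continuous and nondegenerate on $[T_-,T_+]$. Extend it by $+1$ to the left and by $-1$ to the right. Let $\Gamma(h)$ be the set of $t$ such that every neighbourhood of $t$ contains points $a<b$ with $h(a)>0>h(b)$.

This is a closed subset of $[T_-,T_+]$. By continuity, a point $t\in\Gamma(h)$ satisfies $h(t)\ge0$ if $t>T_-$, and $h(t)\le0$ if $t<T_+$.

For every open interval $U$ we claim that
$$\Gamma(h)\cap U\neq\emptyset\iff h(a)>0>h(b)\text{ for some rationals }a<b\text{ in }U.\tag{10}$$
The forward implication follows by moving $a$ and $b$ slightly, since the extended $h$ is continuous from at least one side at every point.

Conversely, suppose $h(a)>0>h(b)$ with $a<b$. By nondegeneracy there is a point in the middle third of $[a,b]$ where $h\ne0$. Replace $a$ by that point if $h$ is positive there, and replace $b$ otherwise. Repeating gives nested intervals that shrink to a point of $\Gamma(h)\cap[a,b]$. This proves (10). Taking $U=\mathbb R$ shows that $\Gamma(h)\ne\emptyset$.

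**Step 2: lower semicontinuity.** Put $\Gamma_w(x)=\Gamma(\Phi_w(x,\cdot))$. By (10), the measurable selection theorem applies to $\Gamma_w$. Hence
$$S(w)=\{T\in\mathcal T:\ T(x)\in\Gamma_w(x)\text{ a.e.}\}$$
is nonempty. It is also closed and decomposable.

Let $T\in S(w)$ and $w_k\to w$, and pass to a subsequence as in (F2). Fix $x$ outside a null set, and let $\delta>0$. Within distance $\delta$ of $T(x)$ there are rationals $a<b$ at which the extended $\Phi_w(x,\cdot)$ is respectively positive and negative. These strict inequalities hold for $\Phi_{w_k}(x,\cdot)$ when $k$ is large. By (10),
$$d_k(x):=\operatorname{dist}\big(T(x),\Gamma_{w_k}(x)\big)\to0.$$

From a dense sequence of selections of $\Gamma_{w_k}$, choose at each $x$ the first one within $d_k(x)+1/k$ of $T(x)$. This defines $T_k\in S(w_k)$, and $T_k\to T$ in $L^1$ by dominated convergence. The argument applies to every subsequence of the original sequence. Thus $S$ is lower semicontinuous.

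**Step 3.** The Bressan–Colombo theorem gives a continuous $\Theta:\mathcal C\to\mathcal T$ with $\Theta(w)\in S(w)$. By (F3) and Schauder's theorem, $w\mapsto\mathcal R(\Theta(w),w)$ has a fixed point. Set $T=\Theta(w)$. Step 1 gives (9). ∎

## 5. The LTE problem

### Proof of Theorem A

Use the state $z=T$, with $\chi=\kappa$ and $\eta=\kappa B$. Set
$$w=J,\qquad\Phi_J(x,t)=h_{x,J(x)}(t),\qquad\mathcal R(T,J)=J[T].$$

In case (a), let
$$\mathcal C=\{J\in L^1(dx\,d\nu):\ B_\nu(T_-)\le J_\nu\le B_\nu(T_+)\}.$$
Lemma 2(b) gives $J[T]\in\mathcal C$ for every $T\in\mathcal T$. For $J\in\mathcal C$ we clearly have
$$\Phi_J(x,T_-)\ge0\ge\Phi_J(x,T_+).\tag{11}$$

In case (b), let $\kappa+\sigma\le M$ and take $T_-=0$. Split the intensity into the part due to emission and the part due to $g$. Lemma 2(b) and (d) give
$$0\le J_\nu[T]\le\bar J_\nu:=(1-e^{-MD})B_\nu(T_+)+C\langle\bar g_\nu\rangle,$$
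with $C$ independent of $T_+$. Let $\mathcal C=\{0\le J\le\bar J\}$. For $J\in\mathcal C$ we have $\Phi_J(x,0)\ge0$ and
$$\Phi_J(x,T_+)\le\Big(-e^{-MD}+C\varepsilon(T_+)\int\langle\bar g_\nu\rangle\,d\nu\Big)\int\kappa_\nu(x,T_+)B_\nu(T_+)\,d\nu.$$
So (11) holds once $T_+$ is large.

In both cases (F1) is assumed, and (F3) is Lemma 3. Continuity in $t$ follows from dominated convergence. So does (F2), after passing to a subsequence converging for a.e. $(x,\nu)$. Proposition 4 gives $J=J[T]$ together with (9). Combining (9) and (11) yields $\Phi_J(x,T(x))=0$ a.e. This is (2). ∎

### Proof of Proposition 1

For $\operatorname{Re}\zeta>0$, the function $B_\nu(\zeta)$ is holomorphic and
$$|B_\nu(\zeta)|\le B_\nu\big(1/\operatorname{Re}(1/\zeta)\big).\tag{12}$$
In case 1, this bound shows that $h_{x,j}$ is real analytic on $(0,\infty)$. It is negative for $t>T_+$, so its zeros in $(0,\infty)$ are isolated. Case 2 follows by applying case 1 on each piece.

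For case 3, fix rationals $a<b$ in $[T_-,T_+]$. Let $\mathcal D_{ab}$ be the set of opacities for which $h_j=0$ on $[a,b]$ for some $0\le j\le B(T_+)$. The set of such $j$ is weakly sequentially compact in $L^1(d\nu)$, so $\mathcal D_{ab}$ is closed.

Opacities that are polynomial in $t$ and uniformly positive on $[T_-,T_+]$ are dense in the cone, by Bernstein approximation. For these, $h_j$ is analytic on $(0,\infty)$ and negative just to the right of $T_+$. So they do not belong to $\mathcal D_{ab}$, which is therefore nowhere dense. Baire's theorem completes the proof. ∎

## 6. The multilevel problem: proof of Theorem B

Put $\bar\rho=m/|\Omega|$ and
$$e(T)=\int_{L^c}\underline\kappa_\nu B_\nu(T)\,d\nu.$$
The ratio $B_\nu(T)/T$ increases to $\nu^2$ as $T\to\infty$. By (H4),
$$e(T)/T\text{ is positive, increasing, and tends to }\infty.\tag{13}$$

### Step 1. The local problem

Fix $t,p>0$ and an integrable spectrum $J\ge0$, and put $T=t$, $\rho=p/t$. Equations (4) say that $(q_if_i)$ is a stationary distribution of a finite Markov chain. By (H3), level 1 can be reached from every level. The chain therefore has exactly one closed communicating class, and its stationary vectors form a one-dimensional space.

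Consequently (4), together with $\sum q_if_i=1$, is an injective linear system with a nonnegative solution $f=f(t,p,J)$. By Cramer's rule and (H1), $f$ is continuous in $(t,p,J)$, with the $L^1$ topology for $J$, and real analytic in $t$. Note that $f_i\le1$.

Multiplying (4) by $E_l$ and summing gives $\sum E_{ij}(R_{ij}+C_{ij})=0$. The left side of (5) therefore equals
$$\Phi(t,p,J)=\int\kappa_\nu(t)(J_\nu-B_\nu(t))\,d\nu+\frac pt\sum_{i<j}E_{ij}c_{ij}(t)\big(f_j-e^{-E_{ij}/t}f_i\big).\tag{14}$$
This function is continuous, and by (12) it is analytic in $t$. For $t\ge1$ it is at most $M\|J\|_1-e(t)+Cpt$, which is negative for large $t$ by (13). Hence it is nondegenerate in $t$.

### Step 2. A truncated problem

Fix $T_+\ge\max(1,T_1)$ and $0<T_-<T_+$. Use the state $z=(T,\rho,f)$, where
$$T\in[T_-,T_+],\qquad\rho\in[\bar\rho T_-/T_+,\ \bar\rho T_+/T_-],\qquad f_i\ge0,\quad\sum q_if_i=1.$$
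Equation (3) has the form (8) with $\sigma=0$ and $\eta\ge0$. For $\nu\notin L$, Lemma 2(b) gives $0\le I_\nu\le\bar J_\nu:=B_\nu(T_+)$. For $\nu\in L$, Lemma 2(a) and (b) give $0\le I_\nu\le\bar J_\nu$, where $\bar J_\nu$ is a constant independent of $\nu$ and of the state.

Let $\mathcal C=\{0\le J\le\bar J\}\times[\bar\rho T_-,\bar\rho T_+]$. For $w=(J,p)$ define $\Phi_w(x,t)=\Phi(t,p,J(x))$ and
$$\mathcal R(T,w)=\Big(J[z],\ m\Big/\!\int_\Omega T^{-1}dx\Big),\qquad z=\big(T,\ p/T,\ f(T,p,J)\big).$$
A convergent sequence in $L^1(dx\,d\nu)$ has a subsequence that converges in $L^1(d\nu)$ for a.e. $x$. Step 1 and Lemma 3 therefore give (F1)–(F3).

Proposition 4 yields a solution of (3), (4) and (6) with $p\le\bar\rho T_+$ and
$$\Phi\ge0\text{ where }T>T_-,\qquad\Phi\le0\text{ where }T<T_+.\tag{15}$$
It remains to choose $T_\pm$ so that neither endpoint is attained.

### Step 3. A lower bound for the temperature

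**Claim.** For each $\bar p>0$ there is $\theta_*(\bar p)\in(0,T_0/2]$, independent of $T_\pm$, such that every solution from Step 2 with $p\le\bar p$ satisfies $T\ge\theta_*(\bar p)$.

Let $\theta=\operatorname{ess\,inf}T>0$. We may assume $\theta\le T_0/2$. Define the column density
$$\Sigma(x,n)=\int_0^s\rho(x-tn)\,dt.$$
We have $\rho\le\bar p/\theta$ and $\int\rho=m$. Splitting the next integral at $|x-y|=\theta^{1/3}$ gives
$$\langle\Sigma\rangle(x)=\frac1{4\pi}\int_\Omega\frac{\rho(y)}{|x-y|^2}\,dy\le(\bar p+m)\,\theta^{-2/3}.\tag{16}$$
For $\nu\notin L$ the optical depth is at most $M\Sigma$. Lemma 2(b) and Jensen's inequality give
$$J_\nu-B_\nu(\theta)\ge\big(B_\nu(T_0)-B_\nu(T_0/2)\big)\,e^{-M(\bar p+m)\theta^{-2/3}}.$$

Put $c_0=e(T_0)-e(T_0/2)>0$. At almost every point where $T<T_+$, (14) and (15) imply
$$c_0\,e^{-M(\bar p+m)\theta^{-2/3}}\le M\!\int_{L^c}\!\big(B_\nu(T)-B_\nu(\theta)\big)d\nu+M\!\int_L\!B_\nu(T)\,d\nu+\frac{\bar p}{T}\sum_{i<j}E_{ij}c_{ij}(T)e^{-E_{ij}/T}.$$
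Choose such points with $T(x)\to\theta$. The first term on the right tends to zero. By (H2) we obtain
$$c_0\,e^{-M(\bar p+m)\theta^{-2/3}}\le C(1+\bar p)\,e^{-\delta/\theta},$$
where $C,\delta>0$ depend only on the data. This inequality fails for all sufficiently small $\theta$, which proves the claim.

From now on take $T_-=\tfrac12\theta_*(\bar\rho T_+)$. Then $T>T_-$ a.e., so $\Phi\ge0$ a.e.

### Step 4. A pressure bound independent of $T_+$

For fixed $\nu$ and $n$, the integral $\int_\Omega n\cdot\nabla I_\nu\,dx$ is the outgoing flux minus the incoming flux along chords parallel to $n$. The incoming flux is at most $\pi D^2B_\nu(T_1)$. The outgoing flux is nonnegative. For $\nu\notin L$, the explicit solution along chords shows that it is at least
$$\int_\Omega\rho\,\underline\kappa_\nu B_\nu(T)\,e^{-M\Sigma(x,-n)}\,dx.$$

On the other hand, (3) gives $\int\langle n\cdot\nabla I_\nu\rangle\,d\nu=-\rho\Phi\le0$. Averaging over $n$, integrating in $\nu$ and applying Jensen's inequality, we find
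$$\int_\Omega\rho\,e(T)\,e^{-M\langle\Sigma\rangle}\,dx\le C_1:=\pi D^2\int B_\nu(T_1)\,d\nu.\tag{17}$$

The identity in (16) gives $\int_\Omega\langle\Sigma\rangle\,dx\le Dm$. By Chebyshev's inequality, the set
$$A=\{\rho\le4\bar\rho\}\cap\{\langle\Sigma\rangle\le4D\bar\rho\}$$
has measure at least $|\Omega|/2$. If $p\ge4\bar\rho$, then $T\ge1$ on $A$, and (13) gives $\rho\,e(T)\ge p\,e(1)$ there. Thus (17) yields
$$p\le p_*:=\max\Big\{4\bar\rho,\ \frac{2C_1e^{4MD\bar\rho}}{e(1)|\Omega|}\Big\}.$$
Applying Step 3 again gives
$$T\ge\theta_*(p_*),\qquad\rho\le\rho_*:=p_*/\theta_*(p_*).\tag{18}$$
These bounds do not depend on $T_+$.

### Step 5. The upper endpoint is not attained

In this step $C$ is independent of $T_+$. For $\nu\in L$, we use (18), (H1), (H2) and $B_\nu(T)\le\nu^2T$ to get $|\chi_\nu|\le C$ and $\eta_\nu\le CT_+$. Lemma 2(a) then gives $J_\nu\le CT_+$, whether or not the populations are inverted.

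For $\nu\notin L$, Lemma 2(b) gives
$$J_\nu-B_\nu(T_+)\le-e^{-M\rho_*D}\big(B_\nu(T_+)-B_\nu(T_1)\big).$$
At almost every point where $T=T_+$, formula (14) therefore yields
$$\Phi\le-e^{-M\rho_*D}\big(e(T_+)-e(T_1)\big)+CT_+.$$
By (13), the right side is negative if $T_+$ is large. Since $\Phi\ge0$ a.e., we conclude that $T<T_+$ a.e. Now (15) gives $\Phi=0$, which is (5). This proves existence, with the stated bounds.

### Step 6. Non-existence without a continuum

The example is the three-level pump of Scovil and Schulz-DuBois [SS]. Take
$$N=3,\quad q_i=1,\quad\kappa=0,\quad c_{12}=1,\quad c_{13}=c_{23}=0,\quad\phi_{12}=0.$$
Put unit point masses at $E_{13}$ and $E_{23}$, and let $\phi_{i3}$ be the indicator of $\{E_{i3}\}$ for $i=1,2$. Take $g_\nu=\nu^3$ at these two frequencies and $g_\nu=B_\nu(1)$ elsewhere.

Suppose a solution exists. Equations (5) and (14) give $C_{12}=0$, and then (4) gives $R_{13}=R_{23}=0$. Thus, at $\nu=E_{i3}$,
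$$(f_i-f_3)J_\nu=f_3\nu^3.$$
Since $J_\nu>0$ by Lemma 2(b), we have $f_i\ge f_3$. Equation (3) becomes the pure scattering equation
$$n\cdot\nabla I_\nu=\rho(f_i-f_3)(J_\nu-I_\nu).$$
Lemma 2(a) gives $I_\nu\equiv\nu^3$. Hence $f_1=f_2=2f_3>0$. But $C_{12}=0$ requires $f_2=e^{-E_{12}/T}f_1<f_1$, a contradiction. ∎

## 7. Proof of Theorem C

**The local problem.** Fix $T=t>0$ and $j_i>0$, and define $\vartheta_i$ by $j_i=b_{\epsilon_i}(\vartheta_i)$. With $a_i=4\pi\gamma_i$, the equation $\lambda H_i+Q_i=0$ reads
$$\frac{\rho_{i+1}}{\rho_i}=\frac{\lambda P_i\rho_ie^{-\epsilon_i/t}+a_ij_i}{\lambda P_i\rho_i+a_i(1+j_i)}=(1-\omega_i)e^{-\epsilon_i/t}+\omega_ie^{-\epsilon_i/\vartheta_i},\tag{19}$$
where
$$\omega_i=\frac{a_i(1+j_i)}{\lambda P_i\rho_i+a_i(1+j_i)}\in(0,1).$$
In particular,
$$\operatorname{sign}H_i=\operatorname{sign}(\vartheta_i-t).\tag{20}$$

Formula (19) expresses $\rho_{i+1}$ as a function of $y=\rho_i$ of the form $y(ay+b)/(cy+d)$, with positive coefficients. Its derivative is $(acy^2+2ady+bd)/(cy+d)^2>0$. Hence $\sum\rho_i$ is a function of $\rho_1$ with positive derivative, mapping $(0,\infty)$ onto itself.

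The condition $\sum\rho_i=p/t$ therefore determines all $\rho_i$. By the implicit function theorem they are analytic in $(t,p,j)$. The function $\Phi=\sum\epsilon_iH_i$ is then analytic in $t$. By (20) it is positive for small $t$, so it is nondegenerate. The energy equation in (7) is equivalent to $\Phi=0$.

**Part 1.** Use counting measure on the frequencies, and let
$$\mathcal C=\{b_\nu(T_-)\le J_\nu\le b_\nu(T_+)\}\times[\bar\rho T_-,\bar\rho T_+],\qquad\bar\rho=m/|\Omega|.$$
For $(J,p)\in\mathcal C$ and $t\in[T_-,T_+]$, solve the local problem with $j_i=J_{\epsilon_i}$. By (19), the state $z=(\rho_i)$ lies in the compact set
$$Z=\Big\{e^{-\epsilon_i/T_-}\le\frac{\rho_{i+1}}{\rho_i}\le e^{-\epsilon_i/T_+}\ \text{for all }i,\quad\frac{\bar\rho T_-}{T_+}\le\sum\rho_i\le\frac{\bar\rho T_+}{T_-}\Big\}.$$

The transport coefficients are $\chi_\nu=\nu\sum\gamma_i(\rho_i-\rho_{i+1})$ and $\eta_\nu=\nu\sum\gamma_i\rho_{i+1}$, with sums over $\epsilon_i=\nu$. On $Z$ they satisfy $\chi_\nu>0$ and
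$$b_\nu(T_-)\chi_\nu\le\eta_\nu\le b_\nu(T_+)\chi_\nu.$$
By Lemma 2(b), the map $\mathcal R(T,J,p)=(J[z],\,m/\!\int T^{-1})$ takes values in $\mathcal C$. Conditions (F1)–(F3) follow from the local analysis and Lemma 3.

By (20), $\Phi\ge0$ at $T_-$ and $\Phi\le0$ at $T_+$. Proposition 4 therefore gives a solution of (7). The densities in $Z$ have a positive lower bound independent of $\lambda$. Hence $\omega_i\le C/\lambda$, and (19) gives the stated estimate.

**Part 2.** In any solution $j_i>0$ by Lemma 2(b), so (20) applies. If all gaps are equal, then all $\vartheta_i$ coincide and all $H_i$ have the same sign. The equation $\sum\epsilon_iH_i=0$ forces every $H_i$ to vanish.

**Part 3.** Suppose a solution is in LTE almost everywhere. Then all $H_i$ and $Q_i$ vanish, and
$$n\cdot\nabla G_\nu=\chi_\nu(\langle G_\nu\rangle-G_\nu),\qquad\chi_\nu>0.$$
Lemma 2(a) gives $G_\nu\equiv b_\nu(\theta_\nu)$. By (20), $T=\theta_\nu$ for every $\nu$, which is impossible. ∎

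## 8. Proof of Theorem D

### Part 1

We first construct a smooth function $\beta$ on $\mathbb S^2$ with
$$\langle\beta\rangle=0,\qquad|\beta|\le\tfrac12,\qquad\langle\beta\,s(x,\cdot)\rangle\ge c>0\quad\text{for all }x\in\Omega.\tag{21}$$

The domain is the image of the unit ball under $A=\operatorname{diag}(1,1,1/90)$. Let $\omega$ be uniformly distributed on $\mathbb S^2$, and let $\beta_1$ be the density of the law of $A\omega/|A\omega|$. It is smooth, and $\langle\beta_1\rangle=1$.

Write $x=Ay$ and $y=|y|\hat y$ with $|\hat y|=1$. The chord of the unit ball through $y$ in direction $\omega$ has half-length
$$\sqrt{1-|y|^2+(y\cdot\omega)^2}\ge|\hat y\cdot\omega|.$$
The map $A$ multiplies this length by $|A\omega|\ge|\omega_1|$. Using the symmetry $\omega\mapsto-\omega$, we get
$$\langle\beta_1s\rangle\ge\big\langle|\omega_1||\hat y\cdot\omega|\big\rangle\ge\big\langle\omega_1^2(\hat y\cdot\omega)^2\big\rangle=\frac{1+2\hat y_1^2}{15}\ge\frac1{15}.$$

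Next let $\beta_2=3n_3^2$, so that $\langle\beta_2\rangle=1$. Since $s|n_3|\le2/90$, we have $\langle\beta_2s\rangle\le\frac6{90}\langle|n_3|\rangle=\frac1{30}$. A small positive multiple of $\beta_1-\beta_2$ therefore satisfies (21).

Put $u(T)=\int B_\nu(T)\,d\nu=\pi^4T^4/15$, and define $\theta(n)$ by $u(\theta(n))=1-\beta(n)$. For a constant $\alpha>0$, let $U_\alpha$ solve
$$n\cdot\nabla U_\alpha=\alpha(\langle U_\alpha\rangle-U_\alpha)$$
with incoming data $1-\beta$. By Lemma 2, $\frac12\le U_\alpha\le\frac32$.

Define $T_\alpha$ by $u(T_\alpha)=\langle U_\alpha\rangle$. Solve the transport equation in (2) with opacity $\alpha$ and temperature $T_\alpha$. By uniqueness, the frequency integral of that solution equals $U_\alpha$. Thus $T_\alpha$ solves (2) for the constant opacity $\alpha$.

Formula (1) gives $U_\alpha=1-\beta+O(\alpha)$, and hence $\langle U_\alpha\rangle-U_\alpha=\beta+O(\alpha)$. Substituting this into (1) again yields, uniformly on $\Omega$,
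$$u(T_\alpha)=1+\alpha\langle\beta s\rangle+O(\alpha^2).$$
By (21), for small $\alpha$ the values of $u(T_\alpha)$ lie in $[1+c\alpha/2,\ 1+D\alpha]$.

Choose small $\alpha_1<\dots<\alpha_k$ for which these intervals are disjoint. Choose a smooth nondecreasing $\kappa$ with values in $[\alpha_1,\alpha_k]$, equal to $\alpha_i$ whenever $u(T)$ lies in the $i$-th interval. Then $T_{\alpha_1},\dots,T_{\alpha_k}$ are distinct solutions for this one opacity and the same data. Replacing $\beta$ by $-\beta$ reverses the order of the intervals and gives a nonincreasing opacity.

### Part 2

Define
$$\big(g_\nu,\kappa_\nu(t)\big)=\begin{cases}\big(B_\nu(4),\ \delta\,a(t)\big),&\nu<1,\\ \big(B_\nu(1),\ \delta\big),&\nu\ge1,\end{cases}\qquad a(t)=a_0+a_1(t-2)^2,$$
with $a_0,a_1,\delta>0$. Then
$$\delta^{-1}h_g(t)=a(t)\int_0^1\big(B_\nu(4)-B_\nu(t)\big)d\nu-\int_1^\infty\big(B_\nu(t)-B_\nu(1)\big)d\nu.$$
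Choose $a_0$ small and $a_1$ large, so that this is negative at $t=2$ and positive at $t=3$.

For any measurable $T:\Omega\to[1,4]$, Lemma 2(b) and (1) give
$$B_\nu(1)\le J_\nu[T]\le B_\nu(4),\qquad|J_\nu[T]-g_\nu|\le C\delta B_\nu(4).$$
Fix $\delta$ small enough that, for all such $T$ and a.e. $x$, the spectrum $j=J[T](x)$ satisfies
$$h_j(1)\ge0>h_j(2),\qquad h_j(3)>0\ge h_j(4).\tag{22}$$

Given $W$, put $\xi=2\cdot1_{\Omega\setminus W}$. Apply Proposition 4 on the interval $[1,2]$ with
$$\mathcal C=\{B(1)\le J\le B(4)\},\qquad\Phi_J(x,t)=h_{J(x)}(t+\xi(x)),\qquad\mathcal R(\tilde T,J)=J[\tilde T+\xi].$$
Its hypotheses hold by Proposition 1 and Lemma 3, as in Section 5. By (9) and (22), $T_W=\tilde T+\xi$ solves (2) and has the required values. ∎

These solutions satisfy $\|T_W-T_{W'}\|_{L^1}\ge|W\triangle W'|$. The solution set is therefore not relatively compact in $L^1(\Omega)$, as claimed in Section 1.5.

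## References

[Ba] J. M. Ball, A version of the fundamental theorem for Young measures, *Lecture Notes in Physics* 344 (1989), 207–215.

[BC] A. Bressan, G. Colombo, Extensions and selections of maps with decomposable values, *Studia Math.* 90 (1988), 69–86.

[BGPS] C. Bardos, F. Golse, B. Perthame, R. Sentis, The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation, *J. Funct. Anal.* 77 (1988), 434–460.

[CV] C. Castaing, M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.

[DJV] E. Demattè, J. W. Jang, J. J. L. Velázquez, Compactness and existence theory for a general class of stationary radiative transfer equations, arXiv:2401.12828.

[Fr] A. Fryszkowski, Continuous selections for a class of non-convex multivalued maps, *Studia Math.* 76 (1983), 163–174.

[GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988), 110–125.

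[Go] F. Golse, The Milne problem for the radiative transfer equations (with frequency dependence), *Trans. Amer. Math. Soc.* 303 (1987), 125–143.

[GPe] F. Golse, B. Perthame, Generalized solutions of the radiative transfer equations in a singular case, *Comm. Math. Phys.* 106 (1986), 211–239.

[GPi] F. Golse, O. Pironneau, Radiative transfer in a fluid, hal-03504128 (2021).

[HM] I. Hubeny, D. Mihalas, *Theory of Stellar Atmospheres*, Princeton University Press, 2014.

[JV1] J. W. Jang, J. J. L. Velázquez, LTE and non-LTE solutions in gases interacting with radiation, arXiv:2109.10071.

[JV2] J. W. Jang, J. J. L. Velázquez, On the temperature distribution of a body heated by radiation, arXiv:2211.11289.

[LJRF] J. Lambert, E. Josselin, N. Ryde, A. Faure, A new nonlocal thermodynamical equilibrium radiative transfer method for cool stars, arXiv:1506.01585.

[Me] B. Mercier, Application of accretive operators theory to the radiative transfer equations, *SIAM J. Math. Anal.* 18 (1987), 393–408.

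[No] A. Nouri, Stationary states of a gas in a radiation field from a kinetic point of view, *Ann. Fac. Sci. Toulouse* (6) 10 (2001), 361–390.

[Ri] B. Ricceri, Applications de théorèmes de semi-continuité inférieure, *C. R. Acad. Sci. Paris Sér. I* 295 (1982), 75–78.

[SS] H. E. D. Scovil, E. O. Schulz-DuBois, Three-level masers as heat engines, *Phys. Rev. Lett.* 2 (1959), 262–263.
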